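\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,hyperref,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf The recurrent behavior of the Bianchi IX model\\[2mm] under exact quantum evolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Schr\"odinger equation of the vacuum Bianchi IX model in volume time is solved
asymptotically, for every state and with the full potential. No closure of the moments,
adiabatic assumption or sharp-wall approximation is made. Semiclassical studies of this
equation found that quantum fluctuations weaken the chaos without removing it. Here it is
proved that the exact evolution becomes almost periodic. Once the anisotropies are divided
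by the number of e-folds $|\alpha|$, the wave function approaches in norm a superposition
of self-similar modes that oscillate in $\ln|\alpha|$. The map from initial states to mode
amplitudes is unitary, and for finite energy the error decays as a power of $|\alpha|$.
The modes diagonalize a nonlocal operator on an equilateral triangle. Its spectrum is
discrete, obeys the Weyl law $N(\kappa)\sim\kappa^2/4$, and differs from that of the usual
hyperbolic quantum billiard. As a consequence, the variances of the anisotropies grow like
$\alpha^2$ in every state of finite energy, whereas the Gaussian closure allows at most
linear growth.
\end{abstract}

\section{Introduction}

In the picture of Belinski, Khalatnikov and Lifshitz \cite{BKL}, the geometry at a typical
point near a spacelike singularity oscillates like a vacuum Bianchi IX, or Mixmaster,
universe \cite{Misner}. The classical oscillations are chaotic. This is seen in the positive
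Lyapunov exponent of the associated hyperbolic billiard \cite{Chitre,IM} and in the fractal
boundaries between different outcomes \cite{CL}. The rate at which classical ensembles mix
has recently been measured in Ref.~\cite{BUW}.

The effect of quantum fluctuations on this behavior was examined by Bojowald, Brizuela,
Calizaya Cabrera and Uria \cite{BBCU,BBCU2}. They started from the Schr\"odinger equation
with the logarithmic volume $\alpha$ as time, and reduced it to ordinary differential
equations by two assumptions: the Hamiltonian has small relative fluctuations, and the
moments of the anisotropies stay Gaussian. They obtained a positive Lyapunov exponent and,
numerically, basin boundaries smoother than the classical ones, so that chaos persists in a
weakened form. Later effective models with a discrete volume \cite{MH} or with deformed
brackets \cite{BG} also weaken or suppress chaos, but they do so by changing the underlying
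dynamics.

Other works deal directly with wave functions. Misner argued, using the spectrum of a frozen
box, that the occupation number stays constant on average \cite{Misner}. Bergeron, Czuchry,
Gazeau and Ma{\l}kiewicz proved that the exact anisotropy Hamiltonian has discrete spectrum
at each fixed volume, and identified its triangular limit \cite{BCGM}. This does not
determine the evolution, because the walls recede at half the speed of the waves. Numerical
studies can be found in Refs.~\cite{Furusawa,Berger,Koehn}. If one replaces the potential by
sharp walls and quantizes in Misner-Chitre variables, one obtains a hyperbolic billiard with
discrete frequencies \cite{CGS,BM,KKN}, and on this basis the variances have been argued to
become large \cite{DHS}. To our knowledge, however, the asymptotic behavior of the exact
equation from which Ref.~\cite{BBCU} starts has not been determined.

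We determine it here, dropping both assumptions of Ref.~\cite{BBCU}. The conclusion is that,
sufficiently close to the singularity, every state is recurrent and no mixing remains. This
does not follow from linearity. The quantum recurrence theorem \cite{BL} requires a
time-independent Hamiltonian with pure point spectrum, while the present Hamiltonian depends
on time, is nonlocal, and confines the system to a region whose corners move at the speed of
light. The main new ingredients are a lower bound that survives at those corners and an
almost conserved dilation charge.

Sec.~\ref{sec:classical} collects the properties of the classical model that will be needed,
and Sec.~\ref{sec:quantum} sets up the quantum evolution. The asymptotic dynamics is stated
in Sec.~\ref{sec:description}. It is proved in Sec.~\ref{sec:analysis}, which ends with its
consequences for chaos. Sec.~\ref{sec:conclusions} discusses the scope of the results, and
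questions of regularity are settled in App.~\ref{app}.

\section{Classical model}\label{sec:classical}

In Misner variables, with $\beta=(\beta_+,\beta_-)$, the evolution in $\alpha$ is generated
by $[p^2+2e^{4\alpha}V(\beta)]^{1/2}$, and the singularity lies at $\alpha\to-\infty$. With
$n_1=(-1,0)$ and $n_{2,3}=(\frac12,\pm\frac{\sqrt3}{2})$, the potential of Ref.~\cite{BBCU}
is given by
\begin{equation}
F:=6V+3=\sum_iQ_i^2-2\sum_{i<j}Q_iQ_j+3,\qquad Q_i:=e^{4n_i\cdot\beta}.
\end{equation}
Its minimum is $F(0)=0$ \cite{Misner,BCGM}. We also define
\begin{equation}
m(\beta):=2\max_i n_i\cdot\beta,\qquad T:=\{x\in\R^2:m(x)<1\},\qquad S:=Q_1+Q_2+Q_3 .
\end{equation}
Then $|\beta|\le m\le2|\beta|$, and $T$ is an equilateral triangle inscribed in the unit
circle.

The walls are located near $m=|\alpha|$. When they are treated as sharp, the point
$x=\beta/|\alpha|$ moves in the fixed triangle $T$ with momentum $k=|\alpha|p$, and
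$|k|+x\cdot k$ is conserved. This is the Misner-Chitre billiard in the Klein model of the
hyperbolic plane. There $T$ is an ideal triangle, with area
\begin{equation}\label{area}
\int_T(1-|x|^2)^{-3/2}\,dx=\pi .
\end{equation}

Throughout the paper, $C$ and $c$ denote positive constants that may change from line to
line and do not depend on time, on the state or on $\hbar$. The exact potential satisfies
\begin{equation}\label{F}
0\le F\le6e^{4m},\quad |\beta\cdot\nabla F|\le(2+4m)F+Ce^{2m},\quad
|\nabla F|^2\le CS^2(F+e^m),\quad \nabla^2F\ge10S^2 .
\end{equation}
The first bound is immediate, and the last one follows from
$\nabla^2F=64\sum Q_i^2-32\sum_{i<j}Q_iQ_j\ge32\sum Q_i^2$. For the other two, relabel so
that $Q_1\ge Q_2\ge Q_3$ at the point considered. Since $Q_1Q_2Q_3=1$, we have $Q_1=e^{2m}$
and $Q_3\le e^{-m}\le Q_2$. Hence $F=(Q_1-Q_2)^2+F_1$ with $|F_1|+|\nabla F_1|\le Ce^m$,
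which gives the third bound. Moreover $\beta\cdot\nabla Q_i=Q_i\ln Q_i$, so the mean value
theorem yields $|\beta\cdot\nabla(Q_1-Q_2)^2|\le(2+4m)(Q_1-Q_2)^2$, and the second bound
follows.

\section{Quantum model}\label{sec:quantum}

The equation to be studied is $i\hbar\,\partial_\alpha\Psi=\hat H\Psi$ on $L^2(\R^2)$, where
$\hat H$ is the positive square root of $-\hbar^2\nabla^2+2e^{4\alpha}V$. In terms of
$\tau:=-\alpha+\frac14\ln(3\hbar^2)$ it reads
\begin{equation}\label{schr}
\partial_\tau\Psi=iH\Psi,\qquad H:=(-\nabla^2+U)^{1/2},\qquad U:=W-3e^{-4\tau},\qquad
W:=e^{-4\tau}F .
\end{equation}
We always take $\tau\ge\tau_0$, with $\tau_0$ a large numerical constant. As shown below, the
operator under the root is then positive. The auxiliary operator $A:=-\nabla^2+W$ has
$C_c^\infty$ as a core, since $W$ is smooth and nonnegative. Its form domain $\Q$ is
independent of $\tau$, and the states in $\Q$ are said to have finite energy. The generator
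of dilations is
\begin{equation}
D:=-i(\beta\cdot\nabla+1),\qquad (e^{isD}u)(x)=e^su(e^sx).
\end{equation}

Scalar products are antilinear in the first entry, operator inequalities refer to quadratic
forms, and functions on $T$ are extended by zero. Two classical inequalities will be used
\cite{Heinz,Kato}. First, $0\le X\le Y$ implies $X^a\le Y^a$ for $0<a<1$. In particular,
$\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ for any bounded $X,Y\ge0$. Second, if $X\ge0$ is
self-adjoint and $B$ is symmetric on the domain of $X$, then
\begin{equation}\label{heinz}
\|Bu\|\le\|Xu\|\ \text{ for all }u\qquad\Longrightarrow\qquad\pm B\le X .
\end{equation}

\subsection{Confinement}

The potential is small along three channels, but the transverse zero-point energy closes
them, by the mechanism described by Simon \cite{Simon}. We need a version of this fact that
is uniform in time. Let $q:=e^{-2\tau}S$, so that $q\ge e^{2(m-\tau)}$ and
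$|\nabla q|\le4q$. By \eqref{F}, the vector field $Y:=\nabla W/q$ obeys
$\operatorname{div}Y\ge10q-4|Y|$ and $|Y|^2\le C(W+q^{1/2})$. Integration by parts gives
$\operatorname{div}Y\le-\nabla^2+|Y|^2$. Thus $10q\le-\nabla^2+C(W+q^{1/2}+1)$, and
\begin{equation}\label{conf}
q\le C(A+1).
\end{equation}
In particular, $\Q$ is compactly embedded in $L^2$.

For $u\in C_c^\infty$ and $f=q^{1/2}u$, we have
\[
\ip{f,(A+1)f}=\re\ip{qu,(A+1)u}+\|u\nabla q^{1/2}\|^2\le5\|qu\|\,\|(A+1)u\|,
\]
while $\|qu\|^2\le C\ip{f,(A+1)f}$ by \eqref{conf}. Combining the two and taking the closure,
\begin{equation}\label{weighted}
\int q\left[|\nabla u|^2+(W+1)|u|^2\right]\le C\|(A+1)u\|^2
\end{equation}
on the domain of $A$.

Now set
\begin{equation}
b:=3\ln\tau,\qquad r:=\tau+b,\qquad u_{\rm in}:=\min\{1,(r-m)_+\}\,u,\qquad
u_{\rm out}:=u-u_{\rm in}.
\end{equation}
Then $u_{\rm in}\in H^1_0(rT)$. On the support of $u_{\rm out}$ we have $m\ge r-1\ge\tau$.
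Since $(1+m^2)e^{-2m}$ is decreasing, we also have $1+m^2\le C\tau^{-4}q$ there. Therefore
\eqref{weighted} implies
\begin{equation}\label{out}
\|u_{\rm out}\|+\tau\|A^{1/2}u_{\rm out}\|+\|Du_{\rm out}\|\le C\tau^{-2}\|(A+1)u\| .
\end{equation}
Applying this to the ground state of $A$, together with the Poincar\'e inequality
$\tau\|\nabla u_{\rm in}\|\ge c\|u_{\rm in}\|$, gives the first of the bounds
\begin{equation}\label{gap}
A\ge c\tau^{-2},\qquad \tfrac12A\le H^2\le A,\qquad 0\le A^{1/2}-H\le\sqrt3\,e^{-2\tau}.
\end{equation}
The other two follow from $H^2=A-3e^{-4\tau}$.

\subsection{Evolution of expectation values}

It is shown in App.~\ref{app} that \eqref{schr} has a unitary propagator, which preserves
$\Q$. Solutions of finite energy are $C^1$ in $L^2$, and $\ip{A}$ is nonincreasing along
them. With the notation $u_y:=e^{-yH}u$, they obey the exact identities
\begin{equation}\label{virial}
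\frac{d\ip{H}}{d\tau}=-4\int_0^\infty\ip{\Psi_y,U\Psi_y}\,dy,\qquad
\frac{d\ip{D}}{d\tau}=-\ip{H}+\int_0^\infty\ip{\Psi_y,(2U+\beta\cdot\nabla U)\Psi_y}\,dy .
\end{equation}
These integrals are controlled by
\begin{equation}\label{bulk}
\int_0^\infty\ip{u_y,(q^{1/4}W+q)u_y}\,dy\le C\tau\ip{u,(A+1)u},\qquad u\in\Q .
\end{equation}
To prove \eqref{bulk}, normalize $\ip{u,(A+1)u}=1$. The spectral theorem and \eqref{gap} give
$\|(A+1)^{1/2}u_y\|\le e^{-cy/\tau}$ and $\|(A+1)u_y\|\le C(1+1/y)$. By H\"older's inequality
and \eqref{weighted},
\[
\ip{u_y,q^{1/4}Wu_y}\le\ip{u_y,qWu_y}^{1/4}\ip{u_y,Wu_y}^{3/4}\le C(1+1/y)^{1/2}e^{-cy/\tau},
\]
whose integral is at most $C\tau$. The remaining term is bounded by \eqref{conf}.

\section{A description of the asymptotic dynamics}\label{sec:description}

To follow the walls, we introduce the logarithmic time and the rescaled wave function
\begin{equation}
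s:=\ln\tau,\qquad \psi(s,x):=\tau\,\Psi(\tau,\tau x),\qquad H_s:=\tau e^{isD}He^{-isD}.
\end{equation}
As usual for moving boundaries \cite{DiMartino}, the rescaling adds $D$ to the generator, so
that formally $\partial_s\psi=i(H_s+D)\psi$. Let $L_T$ be the positive Dirichlet Laplacian of
the Euclidean triangle $T$, and let $H_T:=L_T^{1/2}$, with domain $H^1_0(T)$. The natural
candidate for the limiting generator is
\begin{equation}
K:=H_T+D .
\end{equation}
The adiabatic approximation neglects the transitions induced by $D$, although both terms are
of the same order. In fact the symbol $|k|+x\cdot k$ vanishes at each vertex for arbitrarily
large momenta. It is therefore not evident that $K$ has discrete spectrum, or that
probability cannot drift to high momenta. The following two statements, proved in the next
section, settle these questions.

\begin{enumerate}
\item[\bf I.] {\it The operator $K$ is essentially self-adjoint on $H^1_0(T)$. It has an
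orthonormal basis of eigenfunctions $\phi_n\in H^1_0(T)$, with eigenvalues
$0<\kappa_1\le\kappa_2\le\dots$, and
\begin{equation}\label{weyl}
\tr e^{-tK}\le\frac{1}{8\sin^2(t/2)}\quad(0<t<2\pi),\qquad
N(\kappa):=\#\{n:\kappa_n\le\kappa\}\sim\frac{\kappa^2}{4}\quad(\kappa\to\infty).
\end{equation}
If $\omega_1^2+\frac14$, with $\omega_1\ge0$, is the bottom of the Dirichlet spectrum of the
ideal hyperbolic triangle, then $\omega_1<\kappa_1<4\pi/3$.}

\item[\bf II.] {\it For each $\tau_1\ge\tau_0$ there is a unitary map $\Omega$ from
$L^2(\R^2)$ onto $L^2(T)$ such that every solution of \eqref{schr} satisfies
\begin{equation}\label{main}
\lim_{s\to\infty}\|\psi(s)-e^{isK}\chi\|=0,\qquad\chi:=\Omega\Psi(\tau_1).
\end{equation}
For normalized solutions of finite energy and all $\tau\ge\tau_1$,
\begin{equation}\label{rate}
\|\psi(s)-e^{isK}\chi\|\le C\,\mathcal E\,\tau^{-1/600},\qquad
\mathcal E:=\tau_1\|H(\tau_1)\Psi(\tau_1)\| .
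\end{equation}}
\end{enumerate}
In the original variables, \eqref{main} says that
\begin{equation}
\Psi(\tau,\beta)=\sum_n\ip{\phi_n,\chi}\;\tau^{-1+i\kappa_n}\phi_n(\beta/\tau)+o(1)
\qquad\text{in }L^2(\R^2).
\end{equation}

\section{Analysis of the recurrence}\label{sec:analysis}

Statement I is proved in Sec.~\ref{sec:K} and statement II in Sec.~\ref{sec:conv}.

\subsection{The limiting generator}\label{sec:K}

\subsubsection{A lower bound at the vertices}

Let $\rho:=1-|x|$ and let $\theta$ be the polar angle. For $f\in H^1_0(T)$, an integration by
parts gives $\|Df\|^2=\|x\cdot\nabla f\|^2-\|f\|^2$, and hence
\begin{equation}
d(f):=\|\nabla f\|^2-\|Df\|^2
=\int\left[(1-|x|^2)|\nabla f|^2+|\partial_\theta f|^2+|f|^2\right].
\end{equation}
For small $\rho$, the circle of radius $1-\rho$ meets $T$ in three arcs of angular length
\[
\frac{2\pi}{3}-2\arccos\frac{1}{2(1-\rho)}=\frac{2\rho}{\sqrt3}+O(\rho^2).
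\]
We apply Wirtinger's inequality on each arc. Since $3\pi^2/4>7$, there is $\rho_0\in(0,1)$
such that
\begin{equation}\label{hardy}
d(f)\ge\int\left(\rho|\nabla f|^2+|f|^2\right)+7\int_{\rho<\rho_0}\rho^{-2}|f|^2 .
\end{equation}

This degenerate bound still controls two thirds of a derivative. Let $L$ be either $L_T$, or
$-\nabla^2+W_0$ on $\R^2$ with any continuous $W_0\ge0$. In the first case put $W_0=0$. By
the spectral theorem, $L^{2/3}$ is a constant multiple of
$\int_0^\infty\frac{\mu^3L}{1+\mu^3L}\,\mu^{-3}d\mu$. Take
$\eta_\mu:=\min\{1,(\rho/\mu-1)_+\}$, which vanishes for $\rho\le\mu$ and equals one for
$\rho\ge2\mu$. Then
\[
\Big\langle f,\frac{\mu^3L}{1+\mu^3L}f\Big\rangle
\le2\|(1-\eta_\mu)f\|^2+2\mu^3\ip{\eta_\mu f,L\eta_\mu f}.
\]
At each point of $T$ we have $\int(1-\eta_\mu)^2\mu^{-3}d\mu\le2\rho^{-2}$,
$\int\eta_\mu^2\,d\mu\le\rho$ and $\int|\nabla\eta_\mu|^2d\mu\le\rho^{-1}$. Therefore, for
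$f\in H^1_0(T)$ and with constants independent of $W_0$,
\begin{equation}\label{sub}
\ip{f,L^{2/3}f}\le C\int\left[\rho|\nabla f|^2+(W_0+\rho^{-2})|f|^2\right]
\le C\left(\ip{f,Lf}-\|Df\|^2\right).
\end{equation}
For $L=L_T$ and small $c$, this gives
$\|Df\|^2\le\ip{f,(H_T^2-2cH_T^{4/3})f}\le\|(H_T-cH_T^{1/3})f\|^2$. From \eqref{heinz} we
conclude that
\begin{equation}\label{third}
cH_T^{1/3}\le H_T+vD\le2H_T,\qquad 0\le v\le1 .
\end{equation}

\subsubsection{Construction of the modes}

Since $\|Df\|\le\|H_Tf\|$, the Kato-Rellich theorem shows that $K_v:=H_T+vD$ is self-adjoint
on $H^1_0(T)$ for $0\le v<1$. Its resolvent is compact. Let $K_v\phi=\kappa\phi$ with
$\|\phi\|=1$, so that $\kappa\ge c$. We will bound $\nabla\phi$ uniformly in $v$. The tools
are weights of Agmon type \cite{Agmon} and the harmonic extension
$\Phi(y):=e^{-yH_T}\phi$, which makes the square root local \cite{CS}.

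For $a\in\{1,2\}$ and $0<\varepsilon<\rho_0$, define
\[
w:=\big[\min\{\max\{\rho,\varepsilon\},\rho_0\}\big]^{-a},\qquad L_w:=L_T-|\nabla\ln w|^2 .
\]
By \eqref{hardy}, $\|f\nabla\ln w\|^2\le\frac47d(f)$. Thus $\frac37L_T\le L_w\le L_T$ and
$L_w\ge c\rho^{-2}$, while \eqref{sub} gives
$\ip{f,L_wf}-\|Df\|^2\ge\frac37d(f)\ge c\ip{f,L_w^{2/3}f}$. The argument that led to
\eqref{third} now yields
\begin{equation}\label{Lw}
L_w^{1/2}+vD\ge cL_w^{1/6}\ge c\rho^{-1/3}.
\end{equation}
Next, differentiate $\re\ip{w^2\Phi,\partial_y\Phi}$, use $\partial_y^2\Phi=L_T\Phi$, and
integrate over $y$. The result is
\begin{equation}\label{agmon}
\re\ip{w^2\phi,H_T\phi}
=\int_0^\infty\left(\|w\,\partial_y\Phi\|^2+\|L_w^{1/2}w\Phi\|^2\right)dy
\ge\ip{w\phi,L_w^{1/2}w\phi},
\end{equation}
where the inequality holds because the integrand is at least
$-\partial_y\ip{w\Phi,L_w^{1/2}w\Phi}$. Since $\re\ip{w^2\phi,D\phi}=\ip{w\phi,Dw\phi}$,
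Eqs.~\eqref{Lw} and \eqref{agmon} imply
\[
\kappa\|w\phi\|^2\ge c\int\rho^{-1/3}|w\phi|^2 .
\]
The region $\rho<(c/2\kappa)^3$ thus carries at most half of $\|w\phi\|^2$, and outside it
$w\le C\kappa^{3a}$. Letting $\varepsilon\to0$,
\begin{equation}\label{decay}
\|\rho^{-a}\phi\|\le C\kappa^{3a},\qquad a=1,2 .
\end{equation}

Now take $a=1$. Then $|\nabla w|\le w^2$, and \eqref{hardy} gives
$\|w\nabla\Phi\|\le C\|L_w^{1/2}w\Phi\|$. Integrating the identity
\[
\partial_y\int w\left(|\nabla\Phi|^2-|\partial_y\Phi|^2\right)
=-2\re\int\partial_y\bar\Phi\;\nabla w\cdot\nabla\Phi
\]
over $y$, and using the equality in \eqref{agmon} and then \eqref{decay}, we find
\[
\int w\left(|\nabla\phi|^2-|H_T\phi|^2\right)\le C\re\ip{w^2\phi,H_T\phi}
\le C\kappa^6\|\nabla\phi\| .
\]
On the other hand, the eigenvalue equation gives
$|H_T\phi|\le|x||\nabla\phi|+(\kappa+1)|\phi|$ pointwise, so that
\[
|\nabla\phi|^2-|H_T\phi|^2\ge\rho|\nabla\phi|^2-C\kappa|\phi||\nabla\phi|-C\kappa^2|\phi|^2 .
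\]
As $\varepsilon\to0$, the product $w\rho$ increases to a limit that is at least one. With
\eqref{decay} we obtain $\|\nabla\phi\|^2\le C\kappa^6\|\nabla\phi\|+C\kappa^5$, that is,
\begin{equation}\label{grad}
\|\nabla\phi\|\le C\kappa^6 .
\end{equation}

It remains to let $v\to1$. Denote the eigenvalues of $L_T$ by $\lambda_n$. By \eqref{third},
the $n$th eigenvalue of $K_v$ lies between $c\lambda_n^{1/6}$ and $2\lambda_n^{1/2}$. By
\eqref{grad} and a diagonal argument, there is a sequence $v\to1$ along which all eigenvalues
converge, and the eigenfunctions $\phi_n^v$ converge weakly in $H^1_0(T)$ and strongly in
$L^2$. The limits $\phi_n$ are orthonormal, and they satisfy $K\phi_n=\kappa_n\phi_n$ and
\eqref{grad}. They are complete, because for $f\in H^1_0(T)$ the bound
\[
\|f\|^2-\sum_{n<j}|\ip{\phi_n^v,f}|^2\le C\lambda_j^{-1/3}\|K_vf\|^2
\le C\lambda_j^{-1/3}\|\nabla f\|^2
\]
is uniform in $v$. A symmetric operator with an orthonormal basis of eigenvectors is
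essentially self-adjoint. This proves the first part of statement I, and from now on $K$
denotes the closure.

\subsubsection{The frequencies}

For the trace bound we adapt Berezin's argument \cite{Berezin}, comparing $K$ with
$K_0:=(-\nabla^2)^{1/2}+D$ on the whole plane. Applying \eqref{heinz} to the compression of
$(-\nabla^2)^{1/2}$ to $T$ shows that $\ip{f,K_0f}\le\ip{f,Kf}$ on $H^1_0(T)$. Write the
momentum as $p\nu$, with $p>0$ and $\nu$ a unit vector. Then
$K_0=e^{ip}\,i(p\partial_p+1)\,e^{-ip}$, so $K_0$ becomes multiplication by $\kappa\in\R$
under the unitary Mellin transform
\[
(\mathcal Mf)(\kappa,\nu):=\frac{1}{\sqrt{2\pi}}\int_0^\infty p^{i\kappa}e^{-ip}\hat f(p\nu)\,dp .
\]
For $f\in L^2(T)$, insert a factor $e^{-\varepsilon p}$ and let $\varepsilon\to0$. This gives
$\mathcal Mf=\int_Te_{\kappa,\nu}f$ almost everywhere, with
\[
e_{\kappa,\nu}(x)=(2\pi)^{-3/2}\,\Gamma(1+i\kappa)\,[\,i(1+\nu\cdot x)]^{-1-i\kappa},
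\]
which is bounded on $T$ unless $\nu$ is one of the $n_i$. We now use
$|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$, the integral
$\int(1+\nu\cdot x)^{-2}d\nu=2\pi(1-|x|^2)^{-3/2}$ and the area \eqref{area}. Bessel's
inequality gives
\[
\sum_n\int|\mathcal M\phi_n|^2\,d\nu\le\int\!\!\int_T|e_{\kappa,\nu}|^2\,dx\,d\nu
=\frac{\kappa}{2(1-e^{-2\pi\kappa})}.
\]
By Jensen's inequality, $e^{-t\kappa_n}\le\iint e^{-t\kappa}|\mathcal M\phi_n|^2d\nu\,d\kappa$.
Summing over $n$, for $0<t<2\pi$,
\[
\tr e^{-tK}\le\int_{\R}\frac{\kappa e^{-t\kappa}\,d\kappa}{2(1-e^{-2\pi\kappa})}
=\frac12\sum_{j\in\mathbb Z}\frac{1}{(t+2\pi j)^2}=\frac{1}{8\sin^2(t/2)} .
\]

For a matching lower bound, let $g$ be smooth, real, even, normalized and supported in a disc
of radius $\varepsilon$ about the origin. Let $T_\varepsilon\subset T$ consist of the points
farther than $\varepsilon$ from $\partial T$. The states $e^{ik\cdot z}g(z-x)$, with
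$x\in T_\varepsilon$ and $k\in\R^2$, have $\ip{K}\le|k|+x\cdot k+\|\nabla g\|$. Their
projectors, integrated with the measure $dx\,dk/(2\pi)^2$, add up to at most the identity.
Jensen's inequality then gives
\[
\tr e^{-tK}\ge\frac{e^{-t\|\nabla g\|}}{2\pi t^2}\int_{T_\varepsilon}(1-|x|^2)^{-3/2}dx .
\]
Letting first $t\to0$ and then $\varepsilon\to0$, we get $t^2\tr e^{-tK}\to\frac12$.
Karamata's Tauberian theorem completes the proof of \eqref{weyl}.

Finally, we locate $\kappa_1$. The ground state $g_1$ of $H_T$ is real and has eigenvalue
$4\pi/3$, so $\ip{g_1,Kg_1}=4\pi/3$. It is not an eigenvector of $K$, because $D$ has no
eigenvectors. Hence $\kappa_1<4\pi/3$. For the lower bound, let $f\in C_c^\infty(T)$ and
write $f=(1-|x|^2)^{-1/4+i\omega/2}g$ with real $\omega$. Apply $\partial_\tau^2-\nabla^2$ to
\[
\tau^{-1/2+i\omega}f(\beta/\tau)=(\tau^2-|\beta|^2)^{-1/4+i\omega/2}g(\beta/\tau),
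\]
using Cartesian coordinates on the left and hyperbolic polar coordinates on the right.
Pairing the result with $f$ at $\tau=1$ gives
\[
\|\nabla f\|^2-\|(\omega-D)f\|^2-\tfrac14\|f\|^2
=\int_T\left[|\nabla g|_{\rm hyp}^2-(\omega^2+\tfrac14)|g|^2\right]\frac{dx}{(1-|x|^2)^{3/2}} .
\]
For $\omega=\omega_1$ the right side is nonnegative. By density and \eqref{heinz},
$K\ge\omega_1+H_T-(H_T^2-\frac14)^{1/2}$ on $H^1_0(T)$. Evaluating on $\phi_1$ gives
$\kappa_1>\omega_1$, and statement I is proved.

\subsection{Convergence of the exact evolution}\label{sec:conv}

\subsubsection{An almost conserved charge}

We first transfer \eqref{third} to the exact potential. Let $Z:=rA^{1/2}$, and let $u$ be in
the domain of $A$. In the variable $\beta/r$, Eq.~\eqref{sub} reads
\[
\|Du_{\rm in}\|^2\le\|Zu_{\rm in}\|^2-2c\|Z^{2/3}u_{\rm in}\|^2 .
\]
Each of these three norms is at most $C\tau\|(A+1)u\|$. By \eqref{out}, each changes by at
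most $C\tau^{-2}\|(A+1)u\|$ when $u_{\rm in}$ is replaced by $u$. Therefore
\[
\|Du\|^2\le\|(Z-cZ^{1/3})u\|^2+C\|(A+1)u\|^2\le\big\|[Z-cZ^{1/3}+C(A+1)]u\big\|^2 ,
\]
where the last constant is large enough to make the bracket positive. By \eqref{heinz} and
\eqref{gap},
\begin{equation}\label{soft}
\pm D\le rH-c(\tau H)^{1/3}+C(A+1).
\end{equation}
Both sides are continuous forms on $\Q$, so the inequality holds there.

Consider a solution of finite energy on $\tau\ge\tau_1$. Let $E$ be the value of $\ip{A+1}$
at $\tau_1$, which bounds it at all later times. The classical quantity $|k|+x\cdot k$
corresponds to $\tau H+D$, which has no sign once the walls can be penetrated. We therefore
shift the origin of time slowly, and define
\begin{equation}
M(\tau):=\ip{RH+D}+C_1E,\qquad R:=\tau+2b .
\end{equation}
For large $C_1$, Eq.~\eqref{soft} gives
\begin{equation}\label{Mlow}
M\ge b\ip{H}+c\ip{(\tau H)^{1/3}}+E .
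\end{equation}
According to \eqref{virial},
\[
\frac{dM}{d\tau}=\frac6\tau\ip{H}+\int_0^\infty\ip{\Psi_y,B\Psi_y}\,dy,\qquad
B:=(2-4R)U+\beta\cdot\nabla U .
\]
Using \eqref{F}, $q\ge e^{-2\tau}$ and $m+1-R\le Ce^{(m-R)/2}\le C\tau^{-3}q^{1/4}$, we find
\[
B\le4(m+1-R)W+C\tau e^{-2\tau}q\le C\tau^{-3}(q^{1/4}W+q).
\]
Hence \eqref{bulk} and \eqref{Mlow} lead to
\[
\frac{dM}{d\tau}\le\left(\frac{2}{\tau\ln\tau}+\frac{C}{\tau^2}\right)M,
\]
and $M(\tau)\le Cs^2M(\tau_1)$. Moreover, $M(\tau_1)\le C\mathcal E^2$ by \eqref{soft} and
\eqref{gap}. We arrive at
\begin{equation}\label{apriori}
\|H_s^{1/6}\psi(s)\|\le C\,\mathcal E\,s ,
\end{equation}
where $C$ does not depend on $\tau_1$.

\subsubsection{The asymptotic state}

The bound \eqref{apriori} allows polynomial growth in $s$. This is harmless, because the
walls sharpen exponentially fast in $s$, as we now show. Let
$L_s:=\tau^2e^{isD}Ae^{-isD}$, and let $G_\lambda$ be the inverse of the Dirichlet Laplacian
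of $\lambda T$, extended by zero. We use the variational formula
$\ip{f,L^{-1}f}=\max_u\,[2\re\ip{f,u}-\ip{u,Lu}]$ for both operators, with $\delta:=b/\tau$.

On $(1-\delta)T$ the potential of $L_s$ is at most $6\tau^{-10}$, and we take $G_{1-\delta}f$
as a trial function for $L_s$. Conversely, the maximizer $u=L_s^{-1}f$ satisfies
$\|(\tau^{-2}L_s+1)u\|+\|L_s^{1/2}u\|\le C\|f\|$. By \eqref{out}, replacing it by its inner
part, which lies in $H^1_0((1+\delta)T)$, changes the functional by at most
$C\tau^{-2}\|f\|^2$. These two comparisons give
\[
G_{1-\delta}-C\tau^{-2}\le L_s^{-1}\le G_{1+\delta}+C\tau^{-2}.
\]
Since $G_\lambda=\lambda^2e^{-iD\ln\lambda}G_1e^{iD\ln\lambda}$ and $DG_1$ is bounded, we have
$\|G_{1\pm\delta}-G_1\|\le C\delta$. In addition,
$\|H_s^{-2}-L_s^{-1}\|\le C\tau^2e^{-4\tau}$. Taking square roots, with $H_T^{-1}$ extended
by zero,
\begin{equation}\label{res}
\|H_s^{-1}-H_T^{-1}\|\le C(se^{-s})^{1/2}.
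\end{equation}

Let $\phi\in H^1_0(T)$. On $T$, the potential of $L_s$ is at most
$6\tau^2e^{-4\tau(1-m)}\le C\operatorname{dist}(x,\partial T)^{-2}$. Hardy's inequality for
convex domains then gives
\begin{equation}\label{Hs}
\|H_s\phi\|\le C\|\nabla\phi\| .
\end{equation}
Thus $z:=(H_s-H_T)\phi$ has norm at most $C\|\nabla\phi\|$, and
$H_s^{-1}z=(H_T^{-1}-H_s^{-1})H_T\phi$. H\"older's inequality in the spectral representation
of $H_s$ yields
\begin{equation}\label{interp}
\|H_s^{-1/6}z\|\le\|H_s^{-1}z\|^{1/6}\|z\|^{5/6}\le C(se^{-s})^{1/12}\|\nabla\phi\| .
\end{equation}

Now take a normalized solution of finite energy. Its amplitudes
$\gamma_n(s):=e^{-i\kappa_ns}\ip{\phi_n,\psi(s)}$ obey
\[
\frac{d\gamma_n}{ds}=ie^{-i\kappa_ns}\ip{(H_s-H_T)\phi_n,\psi(s)} .
\]
By \eqref{grad}, \eqref{apriori} and \eqref{interp}, the right side is bounded by
$C\mathcal E\kappa_n^6e^{-s/13}$. The amplitudes therefore converge, with
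\begin{equation}\label{amp}
|\gamma_n(s)-\gamma_n(\infty)|\le C\mathcal E\kappa_n^6e^{-s/13}.
\end{equation}
Define $\chi:=\sum_n\gamma_n(\infty)\phi_n$. By Bessel's inequality and Fatou's lemma,
$\|\chi\|\le1$.

To see that no probability is lost, let $P$ project onto the modes with
$\kappa_n\le\Lambda$. There are at most $C\Lambda^2$ of them, so
\[
\varepsilon_1:=\|P(\psi(s)-e^{isK}\chi)\|\le C\mathcal E\Lambda^7e^{-s/13}.
\]
Since $\|Kf\|\le2\|H_Tf\|$, we have $\|(1-P)H_T^{-1}\|\le2/\Lambda$. Using \eqref{res},
interpolating as in \eqref{interp} and applying \eqref{apriori},
\[
\varepsilon_2:=\|(1-P)\psi(s)\|\le\|H_s^{-1}(1-P)\|^{1/6}\,\|H_s^{1/6}\psi(s)\|
\le C\mathcal Es\left[\Lambda^{-1}+(se^{-s})^{1/2}\right]^{1/6}.
\]
Furthermore, $\|(1-P)\chi\|^2\le1-\|P\chi\|^2\le\varepsilon_2^2+2\varepsilon_1$. Altogether,
\[
\|\psi(s)-e^{isK}\chi\|\le\varepsilon_1+2\varepsilon_2+\sqrt{2\varepsilon_1}.
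\]
We choose $\Lambda=e^{s/96}$. Both $\frac12(\frac1{13}-\frac7{96})$ and $\frac1{576}$ exceed
$\frac1{600}$, and $\mathcal E\ge c$, so \eqref{rate} follows.

The map $\Omega:\Psi(\tau_1)\mapsto\chi$ is thus a linear isometry on $\Q$. Since $\Q$ is
dense and both evolutions are unitary, it extends to $L^2(\R^2)$, and \eqref{main} holds for
every state. To show that it is onto, fix $n$ and consider the solution that equals
$e^{i\kappa_ns'}\phi_n$ at a late time $s'$. We apply \eqref{amp} with $s'$ as the initial
time. By \eqref{Hs}, the corresponding $\mathcal E$ is bounded independently of $s'$, so
$\ip{\phi_n,\chi}\to1$ as $s'\to\infty$. As $\|\chi\|=1$, this means $\chi\to\phi_n$. The
range of an isometry is closed, so it contains every $\phi_n$. This proves statement II.

\subsubsection{Results for the chaos and the moments}

\paragraph{Recurrence.} The function $s\mapsto e^{isK}\chi$ is a uniform limit of
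trigonometric polynomials, and is therefore almost periodic in the sense of Bohr. By
\eqref{main}, for every state and every $\varepsilon>0$ there is a length $\ell$ such that
each interval of that length contains a shift $\sigma$ with
\begin{equation}
\limsup_{s\to\infty}\|\psi(s+\sigma)-\psi(s)\|<\varepsilon .
\end{equation}
The limit points of $\psi(s)$ form a compact set, on which the limiting flow acts by
isometries. That flow has zero topological entropy and is not mixing.

\paragraph{Moments and their sensitivity.} For finite energy, \eqref{conf} gives
$\int e^{2\tau(m(x)-1)}|\psi|^2\le CE$ at all times. The tails are thus uniformly negligible,
and \eqref{main} extends to the expectation value of any real polynomial $h(x)$. In
particular, the central moments of the anisotropies satisfy
\begin{equation}\label{moments}
\Delta(\beta_+^i\beta_-^j)=|\alpha|^{i+j}\left[a_{ij}(\ln|\alpha|)+o(1)\right],
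\end{equation}
where the almost periodic functions $a_{ij}(s)$ are the central moments of
$|e^{isK}\chi|^2$. Suppose further that the initial state depends differentiably, in $\Q$, on
a parameter $\lambda$, such as the center or the width of a Gaussian. Then
$\partial_\lambda\ip{h}=2\re\ip{\partial_\lambda\psi,h\psi}$ also approaches an almost
periodic function. The rescaled moments therefore have no positive Lyapunov exponent.

\paragraph{Occupation numbers.} By \eqref{res}, the levels of $\tau H$ converge to those of
$H_T$. The probability of the cluster that converges to an eigenspace with projector $\Pi$
approaches $\|\Pi e^{isK}\chi\|^2$. Since the orbit of $\chi$ has compact closure, finitely
many levels carry all but an arbitrarily small probability at all late times. This is a
rigorous form of Misner's claim that the occupation number does not drift \cite{Misner}. The
individual probabilities, however, are not conserved. Indeed, $g_1$ is not an eigenvector of
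$K$, so the form $|\ip{g_1,e^{i\sigma K}\chi}|^2-|\ip{g_1,\chi}|^2$ is nonzero for some
$\sigma$, and its zero set is closed and nowhere dense. A nonconstant almost periodic
function has no limit. Hence, for an open and dense set of states, the probability of the
instantaneous ground state oscillates forever.

\paragraph{Comparison with the Gaussian closure.} The variance of each component of $x$ is
continuous and strictly positive on the closure of the orbit of $\chi$. By \eqref{moments},
every normalized state of finite energy has
\begin{equation}\label{exactvar}
0<\liminf_{\alpha\to-\infty}\frac{\Delta(\beta_\pm^2)}{\alpha^2}
\le\limsup_{\alpha\to-\infty}\frac{\Delta(\beta_\pm^2)}{\alpha^2}\le1 .
\end{equation}
In Ref.~\cite{BBCU}, the effective Hamiltonian is given by
$H_Q^2=p^2+\Delta(p_+^2)+\Delta(p_-^2)+2e^{4\alpha}V_Q$, where $V_Q\ge-\frac12$ is the
Gaussian average of $V$. Along its flow $dH_Q^2/d\alpha=8e^{4\alpha}V_Q$, so
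$H_Q^2+e^{4\alpha}$ stays bounded as $\alpha\to-\infty$. Let $g$ be the real Gaussian wave
function with the same means and variances of $\beta_\pm$. The uncertainty relations give
$\hbar^2\ip{g,Ag}\le H_Q^2+e^{4\alpha}$, so $\ip{g,qg}$ is bounded by \eqref{conf}. The
inequality between arithmetic and geometric means gives
$\ip{g,qg}\ge3\exp[4\Delta(\beta_+^2)+4\Delta(\beta_-^2)-2\tau]$. Hence every solution of the
effective equations satisfies
\begin{equation}\label{gaussvar}
\Delta(\beta_+^2)+\Delta(\beta_-^2)\le\tfrac12|\alpha|+\text{const}.
\end{equation}
Comparing \eqref{exactvar} with \eqref{gaussvar}, no solution of the closed system reproduces
the asymptotic variances of any exact state of finite energy.

\section{Conclusions}\label{sec:conclusions}

The exact quantum Mixmaster model in volume time admits a complete asymptotic description.
Every state tends to a superposition of the modes $\tau^{-1+i\kappa_n}\phi_n(\beta/\tau)$,
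and every such superposition comes from exactly one state. The weakening of chaos found
semiclassically in Ref.~\cite{BBCU} is thereby sharpened: at sufficiently late times the
rescaled evolution is almost periodic. The classical billiard survives in the density of
frequencies, which is fixed by its hyperbolic area. The spectrum itself agrees neither with
that of the frozen box nor with that of the hyperbolic Laplacian, as the lowest frequency
already shows.

The analysis also indicates where the Gaussian closure stops being valid. A Gaussian has
tails that reach into the exponential walls, and their energy limits its width to the order
of $|\alpha|^{1/2}$. The exact state is not bound to this shape, and its width is of order
$|\alpha|$.

These conclusions concern the limit $\alpha\to-\infty$ for a fixed state, in the quantization
\eqref{schr}. They leave room for a long chaotic transient, since the constant $\mathcal E$
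in \eqref{rate} is large for semiclassical states, and so they do not conflict with
finite-time results for the effective system. They also say nothing about quantum chaos in
the sense of level statistics. The exponent in \eqref{rate} has not been optimized, and both
the sharp rate and the statistics of the $\kappa_n$ remain open.

\appendix
\section{Existence of the evolution and derivation of the identities}\label{app}

Here we work on a compact time interval, and constants may depend on it and on the initial
state in $\Q$.

Replace $H$ by $\min\{H,1/\delta\}$, which is bounded and norm continuous in $\tau$, and let
$\Psi^\delta$ be the corresponding solution. With $J:=(1+\varepsilon A)^{-1}$, the bounded
operator $AJ$ commutes with this generator at each time, and its derivative $-4JWJ$ lies
between $-4AJ$ and $0$. Letting $\varepsilon\to0$, we find that $\ip{A}$ does not increase
forward in time, and grows at most by a factor $e^{4|\tau-\tau_1|}$ backward in time. The
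family $\Psi^\delta$ is thus bounded in $\Q$ and uniformly Lipschitz in $L^2$.

By the compact embedding and the Arzel\`a-Ascoli theorem, a subsequence converges uniformly
in $L^2$ as $\delta\to0$. The limit is bounded in $\Q$, obeys the same two energy bounds, and
solves the integrated form of \eqref{schr}, as one sees by testing against elements of $\Q$.
Such solutions conserve the $L^2$ norm, so they are unique and define a unitary propagator.
By uniqueness, the energy bounds hold from any initial time, which makes $\ip{A}$
nonincreasing and continuous. The vector $H\Psi$ then has a continuous norm, and it is weakly
continuous because $H^{-1}$ is norm continuous. Hence $\Psi$ is $C^1$ in $L^2$.

Let primes denote evaluation at a time $\tau'$. Differentiating
$\ip{H'e^{-yH'}u,e^{-yH}v}-\ip{e^{-yH'}u,He^{-yH}v}$ with respect to $y$ and integrating gives
\[
\ip{u,(H'-H)v}=\int_0^\infty\ip{e^{-yH'}u,(U'-U)e^{-yH}v}\,dy,\qquad u,v\in\Q .
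\]
We insert this into
\[
\ip{H}'-\ip{H}=\ip{H'\Psi',\Psi'-\Psi}+\ip{\Psi',(H'-H)\Psi}+\ip{\Psi'-\Psi,H\Psi},
\]
divide by $\tau'-\tau$ and let $\tau'\to\tau$. The outer terms cancel. In the middle one,
$U'-U=(e^{-4(\tau'-\tau)}-1)U$, and $e^{-yH'}\Psi'$ tends to $\Psi_y$ weakly in $\Q$.
Dominated convergence gives the first identity in \eqref{virial}.

For the second identity, integration by parts shows that
\[
2\re\ip{Du,iH^2u}=\ip{u,(-2H^2+2U+\beta\cdot\nabla U)u}
\]
on $C_c^\infty$, and \eqref{weighted} extends this to the domain of $A$. Since $D$ is
symmetric, $\partial_y\re\ip{Du_y,iHu_y}=-\re\ip{Du_y,iH^2u_y}$. Integrating over $y$, we
obtain on that domain
\begin{equation}\label{comm}
2\re\ip{Du,iHu}=-\ip{u,Hu}+\int_0^\infty\ip{u_y,(2U+\beta\cdot\nabla U)u_y}\,dy .
\end{equation}
Take $u=J\Psi$, for which $\partial_\tau u=iHu+4\varepsilon JWJ\Psi$ and
$\partial_\tau\ip{u,Du}=2\re\ip{Du,\partial_\tau u}$. The term $\varepsilon JWJ\Psi$ has norm
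$O(\varepsilon^{1/2})$, while \eqref{weighted} gives
\[
\|Du\|^2\le C\int q^{1/2}\left(|\nabla u|^2+|u|^2\right)
\le C\|(A+1)u\|\,\|(A+1)^{1/2}u\|=O(\varepsilon^{-1/2}).
\]
Thus $\partial_\tau\ip{u,Du}$ equals the right side of \eqref{comm} up to
$O(\varepsilon^{1/4})$. That expression and $\ip{u,Du}$ are continuous forms on $\Q$, by
\eqref{F}, \eqref{conf} and \eqref{bulk}, and $J\Psi\to\Psi$ in $\Q$. Integrating in time and
letting $\varepsilon\to0$ proves the second identity in integrated form, which is all that
the estimate of $M$ requires.

\end{document}
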